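\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Ht}{\mathsf{H}^2}
\newcommand{\Lin}{\mathsf{L}}
\newcommand{\US}{\mathsf{U}\Sigma}
\newcommand{\xx}{\mathsf{x}}
\newcommand{\hL}{\widehat{\Lambda}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\slope}{sl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title[Recurrent null geodesics]{Recurrent null geodesics in Margulis spacetimes}
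\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goldman and Labourie conjectured that only spacelike geodesics recur in a Margulis spacetime. We show that every Margulis spacetime has recurrent null geodesics, and we determine the nonwandering set of its geodesic flow with no assumption on the associated hyperbolic surface $\Sigma^2$. When $\Sigma^2$ has compact convex core, we decide exactly which null geodesics recur. When $\Sigma^2$ has a cusp, the orbit equivalence of Goldman and Labourie fails. When $\Sigma^2$ has finite area, the closed geodesics are dense among all spacelike geodesics.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A {\em Margulis spacetime\/} is the quotient $M^3=\E/\Gamma$ of Minkowski $3$-space by a nonabelian free group of isometries acting freely and properly. By Fried--Goldman~\cite{FG}, the linear part $\Lin$ embeds $\Gamma$ as a discrete subgroup of $\mathsf{SO}(2,1)$. This group defines a hyperbolic surface $\Sigma^2$ and a limit set $\Lambda\subset\partial\Ht$. This paper studies recurrence for the geodesic flow $\psi$ on $\T M$. We allow $\Sigma$ to have cusps and $\Gamma$ to be infinitely generated. We take $M$ to be time-orientable, and Remark~\ref{rem:orient} covers the other case.

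A geodesic is {\em forward\/} (respectively {\em backward\/}) {\em recurrent\/} if its velocity vector lies in its own forward (respectively backward) limit set. It is {\em recurrent\/} if both hold. It is {\em nonwandering\/} if its velocity is the limit of sequences $\xx_n$ and $\psi_{t_n}\xx_n$ in $\T M$ with $|t_n|\to\infty$. Constant geodesics are ignored.

Charette, Goldman and Jones~\cite{CGJ} found the geodesics of $M$ which spiral from one closed geodesic to another. For $\Sigma$ with compact convex core, Goldman and Labourie~\cite{GL} proved that the recurrent spacelike part of $\psi$ is the closure of the periodic orbits, and is orbit equivalent to the recurrent part of the geodesic flow of $\Sigma$. (They use ``recurrent'' also in the sense of ``nonwandering''.) They excluded timelike recurrence, and conjectured that null geodesics never recur. Under the same hypothesis, Ghosh~\cite{Ghosh} showed that the spacelike part carries an Anosov structure. In the presence of cusps, Choi, Drumm and Goldman~\cite{CDG} applied the argument of \cite{GL} to geodesics avoiding a neighborhood of the cusps.

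Our results are stated in terms of {\em null planes}, the affine planes $p+X^\perp$ with $X$ a nonzero null vector. The {\em direction\/} of such a plane is $[X]\in\partial\Ht$. A null line lies in exactly one null plane, and a spacelike line in exactly two. A hyperbolic element $\gamma\in\Gamma$ preserves a unique line, its {\em axis}, which is spacelike. Let $\gamma^+$ and $\gamma^-$ be the null planes through the axis whose directions are the attracting and repelling fixed points of $\Lin(\gamma)$. Let $\hL$ be the closure of the set of all $\gamma^+$, and call its elements {\em limit planes}. A {\em midplane\/} is a plane halfway between two parallel limit planes, which may coincide. We apply these terms to geodesics of $M$ through their lifts.

\begin{theorem}\label{thm:main}
Let $M^3$ be any Margulis spacetime.
\begin{itemize}
\item Let $\NN\subset\T M$ be the set of future-pointing null vectors tangent to limit planes. The vectors whose forward and backward limit sets both contain $\NN$ form a dense $G_\delta$ in $\NN$. In particular, $M$ has recurrent null geodesics.
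\item A null geodesic is nonwandering if and only if it lies in a midplane.
\item A spacelike geodesic is nonwandering if and only if both its null planes are limit planes. The nonwandering set in the unit spacelike bundle $\T_{+1}M$ is the closure of the periodic orbits, and $\psi$ is topologically transitive on it.
\item Every timelike geodesic is wandering.
\end{itemize}
\end{theorem}

Thus the conjecture of \cite{GL} fails in every Margulis spacetime. In the setting of \cite{GL} we can treat each null geodesic individually. For hyperbolic $\gamma\in\Gamma$, let $\ell(\gamma)$ be its translation length in $\Ht$, let $\alpha(\gamma)$ be its Margulis invariant, and put $\kappa(\gamma)=\alpha(\gamma)/\ell(\gamma)$. Call $\gamma$ {\em extremal\/} if it maximizes or minimizes $\kappa$. Call it {\em peripheral\/} if one of the two open arcs between its fixed points misses $\Lambda$.

\begin{theorem}\label{thm:cc}
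Suppose that $\Sigma^2$ has compact convex core.
\begin{itemize}
\item Each point of $\Lambda$ is the direction of exactly one limit plane. Null geodesics outside these planes are wandering.
\item Every null geodesic in a limit plane $P$ is recurrent, except possibly when $P=\gamma^+$ with $\gamma$ peripheral or extremal.
\item These exceptional planes form finitely many $\Gamma$-orbits.
\end{itemize}
\end{theorem}

Proposition~\ref{prop:criterion} completes the classification with a necessary and sufficient condition for recurrence in the exceptional planes. For peripheral $\gamma$, recurrence always fails in at least one direction of time.

\begin{theorem}\label{thm:cusp}
Suppose that $\Sigma^2$ has a cusp.
\begin{itemize}
\item Every null plane with direction in $\Lambda$ is a limit plane.
\item The nonwandering sets in $\T_{+1}M$ and in the unit tangent bundle $\US$ are not homeomorphic.
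\item If $\Sigma$ has finite area, the periodic orbits are dense in $\T_{+1}M$, and some null geodesic is dense in the bundle of all future-pointing null vectors.
\end{itemize}
\end{theorem}

Examples of finite area exist by Drumm~\cite{Drumm}. For finitely generated $\Gamma$, Theorems~\ref{thm:cc} and~\ref{thm:cusp} cover all cases. The orbit equivalence of \cite{GL} then holds exactly when there is no cusp. Moreover every midplane is then a limit plane, so the recurrent geodesics are dense among the nonwandering ones. We do not claim this density for null geodesics when $\Gamma$ is infinitely generated and has no parabolics. Outside the setting of Theorem~\ref{thm:cc}, we do not classify all individual recurrent geodesics.

The proofs view null geodesics as horospherical orbits for $\mathsf{PSL}(2)$ over the dual numbers. This model of the isometry group is classical; see Danciger~\cite{Danciger} for a modern use. Proposition~\ref{prop:dense} is an analogue of density theorems of Dal'Bo~\cite{Dalbo} and Landesberg--Oh~\cite{LO}, and Lemma~\ref{lem:nonarith} replaces a theorem of Benoist~\cite{Benoist}. Those results concern negatively curved manifolds and semisimple groups, and do not apply here. The semigroup and the defect of \S\ref{sec:null} are modeled on the recurrence semigroup and the slack of Farre--Landesberg--Minsky~\cite{FLM1,FLM2}. The cubic growth of parabolic orbits behind Theorem~\ref{thm:cusp} is known; see \cite{CDG}.

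\section{Null planes in Minkowski space}

Let $\D=\R[\e]$ with $\e^2=0$. An element $z=x+\e y$ is a unit when $\re z=x$ is nonzero. Its {\em slope\/} is then $\slope(z)=y/x$, and
\[
\log z:=\log|x|+\e\slope(z)
\]
defines an isomorphism from $\D^*/\{\pm1\}$ onto $(\D,+)\cong\R^2$.

Identify $\E$ with $\mathfrak{sl}(2,\R)$, with inner product $2\tr(YY')$. Each element of $G=\mathsf{PSL}(2,\D)$ is uniquely a product $(1+\e u)g_0$ with $u\in\mathfrak{sl}(2,\R)$ and $g_0\in\mathsf{PSL}(2,\R)$. It acts on $\E$ by $p\mapsto g_0pg_0^{-1}+u$. This identifies $G$ with the identity component of the isometry group, so $\Gamma\subset G$. We represent elements of $G$ by matrices of either sign, and put
\[
X=\mat0100,\qquad H=\diag(\tfrac12,-\tfrac12),\qquad U(\sigma)=\mat1\sigma01 .
\]

The projective line $\PP$ consists of the vectors of $\D^2$ with nonzero real part, modulo units. Write $z=[z:1]$ and $\infty=[1:0]$. The group $G$ is transitive on $\PP$ and on null planes. The point $\infty$ and the plane $X^\perp$ have the same stabilizer, the upper triangular subgroup. We therefore identify $\PP$ with the space of null planes.

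The plane $z=x+\e y$ has direction $x$, and translation by $u$ acts by
\begin{equation}\label{eq:transl}
z\longmapsto z+\e\,(u_{12}+2u_{11}x-u_{21}x^2).
\end{equation}
Hence $y$ is an affine coordinate on the planes of direction $x$. The {\em height\/} $y/(1+x^2)$ is invariant under $z\mapsto-1/z$, so it extends to $\PP$. Direction and height identify $\PP$ with $\partial\Ht\times\R$. An element $g\in G$ transforms heights by increasing affine maps, which depend continuously on $g$ and on the direction.

Two null planes are {\em transverse\/} if their directions differ. Intersection identifies ordered transverse pairs with oriented spacelike lines, and $G$ acts transitively on them. The pair $(0,\infty)$ corresponds to $\R H$, which $\diag(m,m^{-1})$ translates by $2\slope(m)H$. So a hyperbolic element $\gamma$ is conjugate to $\diag(\mu,\mu^{-1})$, where
\[
\mu=\mu(\gamma)=e^{\ell(\gamma)/2}\big(1+\e\,\alpha(\gamma)/2\big),
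\]
and the conjugacy takes $(\gamma^-,\gamma^+)$ to $(0,\infty)$. Note that
\begin{equation}\label{eq:trace}
\slope(\tr\gamma)=\tfrac12\,\alpha(\gamma)\tanh\big(\ell(\gamma)/2\big).
\end{equation}

A $2\times2$ matrix $R$ over $\D$ has {\em rank one\/} if $\det R=0$ and $\re R\ne0$. Its image $P$ and kernel $Q$ are points of $\PP$, and they determine $R$ up to a unit. Its trace is a unit exactly when $P$ and $Q$ are transverse. For $g_n\in G$, we write
\[
g_n\to[P,Q]
\]
if $\sigma_n^{-1}g_n\to R$ for some units $\sigma_n$. This is convergence in the projective space of matrices over $\D$. It forces $|\re\sigma_n|\to\infty$, and so $\Lin(g_n)\to\infty$.

\begin{lemma}\label{lem:conv}
Suppose that $g_n\to[P,Q]$, with $\sigma_n$ and $R$ as above.
\begin{enumerate}
\item We have $g_n^{-1}\to[Q,P]$. If $z_n$ converges to a plane transverse to $Q$, then $g_nz_n\to P$.
\item If $P$ and $Q$ are transverse, then $g_n$ is eventually hyperbolic, $(g_n^-,g_n^+)\to(Q,P)$, and $\mu(g_n)^2/\sigma_n^2\to(\tr R)^2$.
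\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take adjugate matrices, and apply $\sigma_n^{-1}g_n$ to convergent representatives of $z_n$. In (2), the eigenvalues $\tr R$ and $0$ of $R$ have distinct real parts. Near such a matrix, the quadratic formula gives eigenvalues and eigenlines over $\D$ which vary continuously.
\end{proof}

For hyperbolic $\gamma$ we have $\mu^{-2n}=e^{-n\ell}(1-\e n\alpha)\to0$. Hence, for the matrix of positive trace,
\begin{equation}\label{eq:power}
\mu(\gamma)^{-n}\gamma^n\longrightarrow\Pi_\gamma ,
\end{equation}
where $\Pi_\gamma$ is the projection onto $\gamma^+$ along $\gamma^-$.

\section{Limit planes}

The group $\Lin(\Gamma)$ is a torsionfree nonelementary Fuchsian group, and we use the standard consequences freely. Its orbits in $\partial\Ht$ are infinite. The set $\Lambda$ is minimal, and is a circle or a Cantor set. Two nontrivial elements sharing a fixed point are powers of a common element. No element exchanges the endpoints of a geodesic.

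By the opposite sign lemma of Margulis~\cite{Margulis}, the invariants $\alpha(\gamma)$ of the hyperbolic elements of $\Gamma$ are nonzero and all have the same sign. The automorphism $\e\mapsto-\e$ reverses this sign, so {\em we assume that $\alpha>0$.}

\begin{lemma}\label{lem:limit}
Every $\Gamma$-orbit in $\hL$ is dense in $\hL$. For all $P,Q\in\hL$, some sequence in $\Gamma$ converges to $[P,Q]$. In particular, the axes are dense among transverse pairs of limit planes.
\end{lemma}

\begin{proof}
Let $g,h\in\Gamma$ be hyperbolic and $z\in\hL$. Choose $k\in\Gamma$ with $kz$ transverse to $g^-$. Then $g^nkz\to g^+$, which proves the first claim. Taking $z=h^+$, we obtain from \eqref{eq:power} that $g^nkh^n\to[g^+,h^-]$. A diagonal argument gives the second claim, and Lemma~\ref{lem:conv}(2) gives the third.
\end{proof}

\begin{lemma}\label{lem:slope}
If $\gamma_n\in\Gamma$ and $\sigma_n^{-1}\gamma_n$ converges to a matrix of rank one, then $\slope(\sigma_n)\to+\infty$.
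\end{lemma}

\begin{proof}
Multiplying $\gamma_n$ on the left by a fixed element of $\Gamma$, we may assume that the image and kernel of the limit are transverse. By Lemma~\ref{lem:conv}, the axes of $\gamma_n$ converge and $\alpha(\gamma_n)=2\slope(\sigma_n)+O(1)$. Now $\gamma_n$ translates its axis by $\alpha(\gamma_n)>0$, and the $\gamma_n$ leave every finite set. Since $\Gamma$ acts properly, $\alpha(\gamma_n)\to+\infty$.
\end{proof}

If $g,h\in\Gamma$ are hyperbolic and do not commute, the four planes $g^\pm,h^\pm$ are pairwise transverse. Then $\tr(\Pi_g\Pi_h)$ is a unit, and
\begin{equation}\label{eq:product}
g^nh^n\to[g^+,h^-],\qquad
\frac{\mu(g^nh^n)^2}{\mu(g)^{2n}\mu(h)^{2n}}\longrightarrow\big(\tr(\Pi_g\Pi_h)\big)^2 .
\end{equation}

\section{From closed geodesics in $\Sigma^2$ to null geodesics in $M^3$}\label{sec:null}

Declare $X$ to be future-pointing, and put $\xx_0=(0,X)\in\T\E$. The group $G$ acts transitively on future-pointing null vectors. The stabilizer of $\xx_0$ is $U(\R)$, and
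\[
U(s+\e t)\,\xx_0=\psi_t\xx_0 .
\]
So the $\psi$-orbit of $g\xx_0$ is labeled by the first column $\pm v\in\D^2$ of $g$, and the corresponding line lies in the plane $[v]$. Denote the image of this orbit in $\T M$ by $\OO(v)$. Define
\begin{align*}
S(v)&=\{m\in\D^*\mid \OO(mv)\subset\overline{\OO(v)}\}
=\{m\in\D^*\mid mv\in\overline{\pm\Gamma v}\},\\
S^+(v)&=\{m\in\D^*\mid \OO(mv)\text{ lies in the forward limit set of }\OO(v)\},
\end{align*}
and define $S^-(v)$ using the backward limit set. These sets are closed in $\D^*$. Since $\Gamma$ acts $\D$-linearly, $S(v)$ is a semigroup. Since limit sets are closed and invariant,
\begin{equation}\label{eq:ideal}
S(v)\,S^\pm(v)\subset S^\pm(v)\subset S(v).
\end{equation}
Forward recurrence of $\OO(v)$ means that $1\in S^+(v)$, and backward recurrence means that $1\in S^-(v)$.

The next lemma reads the direction of time from the circle at infinity.

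\begin{lemma}\label{lem:time}
Let $g_n=\mat{a_n}{b_n}{c_n}{d_n}\in\Gamma$ leave every finite set, with $(a_n,c_n)\to(m,0)$ and $m\in\D^*$. Write $g_n^{-1}(0)=s_n+\e t_n$. Then
\[
g_n\psi_{t_n}\xx_0\to\diag(m,m^{-1})\,\xx_0,\qquad |s_n|\to\infty,\qquad t_n/s_n\to+\infty .
\]
\end{lemma}

\begin{proof}
Put $\sigma_n=s_n+\e t_n=-b_n/a_n$. Then
\[
k_n:=g_nU(\sigma_n)=\mat{a_n}{0}{c_n}{1/a_n}\longrightarrow k:=\diag(m,m^{-1}).
\]
This gives the first limit, and discreteness of $\Lin(\Gamma)$ gives the second.

Choose $f\in\Gamma$ with $f(\infty)$ transverse to $\infty$. Then
\[
\tr(fg_n)=\tr(fk_n)-\sigma_n\tr(fk_nX),
\]
and $\tr(fk_nX)$ converges to a unit. Hence $fg_n$ is eventually hyperbolic, and by \eqref{eq:trace},
\[
0<\slope\big(\tr(fg_n)\big)=\frac{t_n+O(1)}{s_n+O(1)}+O(1).
\]
So $t_n/s_n$ is bounded below. If it were bounded along a subsequence, then along that subsequence $\sigma_n^{-1}\to0$ and $\sigma_n^{-1}g_n\to-kX$. This would contradict Lemma~\ref{lem:slope}.
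\end{proof}

Let $(A,B)$ be a transverse pair, and let $\Pi$ be the projection onto $B$ along $A$. For $h\in\Gamma$ put $a(h)=\tr(\Pi h)$, which is defined up to sign. In coordinates where $(A,B)=(0,\infty)$ and $h=\mat abcd$, this is the entry $a$. It is a unit exactly when $h^{-1}A$ is transverse to $B$. In that case call $h$ {\em positive\/} if $\re h^{-1}(0)=\re(-b/a)$ is positive, and {\em negative\/} if it is negative. The sign records the cyclic order of the directions of $A$, $h^{-1}A$ and $B$.

\begin{lemma}\label{lem:key}
Let $P=[v]$. Suppose that $\beta_n\in\Gamma$ satisfy $\beta_n\to[P,A]$ and $\beta_n^{-1}P\to B$, with $B$ transverse to $A$. Let $h\in\Gamma$ be such that $a(h)$ is a unit. Then $a(h)\in S(v)$. If $h$ is positive then $a(h)\in S^+(v)$, and if $h$ is negative then $a(h)\in S^-(v)$.
\end{lemma}

\begin{proof}
Conjugate so that $v=(1,0)$, and put $g_n=\beta_nh\beta_n^{-1}$. Let $\sigma_n^{-1}\beta_n\to R$. Write $\beta_n^{-1}v=\tau_nw_n$, where $\tau_n\in\D^*$, $w_n\to w$ and $[w]=B$. The vector $Rw$ is a unit multiple of $v$, and $v=\tau_n\beta_nw_n$. Therefore $\tau_n\sigma_n$ converges to a unit $\tau$ with $\tau Rw=v$. Since $hw-a(h)w$ lies in the kernel $A$ of $R$,
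\[
g_nv=\tau_n\beta_nhw_n\longrightarrow\tau Rhw=a(h)v .
\]
Thus $a(h)\in S(v)$.

Suppose that $h$ is positive or negative. By Lemma~\ref{lem:conv}(1),
\[
\beta_n^{-1}\big(0,\;g_n^{-1}(0),\;\infty\big)
=\big(\beta_n^{-1}(0),\;h^{-1}\beta_n^{-1}(0),\;\beta_n^{-1}P\big)
\longrightarrow(A,\,h^{-1}A,\,B).
\]
As $\beta_n$ preserves cyclic order, $s_n=\re g_n^{-1}(0)$ eventually has the sign of $h$.

The $g_n$ leave every finite set. Indeed, if $g_n=g$ infinitely often, then $g$ fixes $P$, so $g^{-1}(0)$ is transverse to $P$ and $\beta_n^{-1}g^{-1}(0)\to A$. This gives $h^{-1}A=A$, which is false.

Lemma~\ref{lem:time} now shows that $\OO(v)$ approaches a point of $\OO(a(h)v)$ at times $t_n$ which tend to infinity with the sign of $h$.
\end{proof}

Fix a hyperbolic $\gamma\in\Gamma$, and take $(A,B)=(\gamma^-,\gamma^+)$. No element of $\Gamma$ carries one fixed point of $\Lin(\gamma)$ to the other, so every $a(h)$ is a unit. Lemma~\ref{lem:key} applies with $P=\gamma^+$ and $\beta_n=\gamma^n$. Put $\kappa=\kappa(\gamma)$, and consider the homomorphism
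\begin{equation}\label{eq:theta}
\theta:\D^*\to\R,\qquad\theta(m)=2\slope(m)-2\kappa\log|\re m| .
\end{equation}
It satisfies $\theta(\mu(h))=\alpha(h)-\kappa\ell(h)$. By \eqref{eq:power} and Lemma~\ref{lem:conv}(2), the {\em defect\/}
\[
D_\gamma(h):=\lim_{n\to\infty}\big(\alpha(\gamma^nh)-\kappa\,\ell(\gamma^nh)\big)
\]
exists and equals $\theta(a(h))$. For $[v]=\gamma^+$, the semigroup $S(v)$ contains the group $Z=\{\pm\mu(\gamma)^n\mid n\in\mathbb Z\}$. The quotient $\D^*/Z$ is a cylinder, on which $\theta$ induces a proper map to $\R$.

\begin{proposition}\label{prop:criterion}
A future-pointing null geodesic in $\gamma^+$ is forward recurrent if and only if there are positive elements $h_n\in\Gamma$ with $D_\gamma(h_n)\to0$. The same holds for backward recurrence and negative elements.
\end{proposition}

\begin{proof}
Let $\OO(v)$ be the geodesic. Given such $h_n$, Lemma~\ref{lem:key} and properness of $\theta$ show that the closed semigroup $S^+(v)/Z$ meets the compact group $(\ker\theta)/Z$. A nonempty closed subsemigroup of a compact group contains the identity. So $1\in S^+(v)$.

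Conversely, choose coordinates with $v=(1,0)$ and $\gamma^-=0$. Suppose that $g_n\psi_{t'_n}\xx_0\to\xx_0$ with $g_n\in\Gamma$ and $t'_n\to+\infty$. Then the $g_n$ leave every finite set, and $g_nv\to v$ for suitable signs. Lemma~\ref{lem:time} gives $g_n\psi_{t_n}\xx_0\to\xx_0$, so $t_n-t'_n\to0$. Hence $t_n$, and with it $s_n$, is eventually positive. So $g_n$ is positive, and $D_\gamma(g_n)=\theta(a_n)\to0$. The backward case is identical.
\end{proof}

If $\gamma$ is peripheral, there are either no positive or no negative elements. Otherwise both kinds exist, since $\Lambda$ is minimal.

\begin{lemma}\label{lem:nonarith}
The numbers $\pm a(h)$, for $h\in\Gamma$, generate a dense subgroup of $\D^*$.
\end{lemma}

\begin{proof}
Write $\gamma=\diag(\mu,\mu^{-1})$, and choose $h=\mat abcd\in\Gamma$ not commuting with $\gamma$. Then $a,b,c$ are units, and
\[
a(h\gamma^nh)=a(h)^2\,a(\gamma)^n\,(1+w_n),\qquad w_n=bc\,a^{-2}\mu^{-2n}.
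\]
Here $w_n\to0$ and $\slope(w_n)=O(1)-n\alpha(\gamma)\to-\infty$. Since $\log(1+w_n)/w_n\to1$, the numbers $\log(1+w_n)$ also tend to $0$, with finite slopes tending to $-\infty$. No tail of this sequence lies on a line through $0$. But a proper closed subgroup of $\R^2$ meets some neighborhood of $0$ inside such a line.
\end{proof}

\begin{proposition}\label{prop:dense}
The group $\Gamma$ contains hyperbolic elements which are neither extremal nor peripheral. If $\gamma$ is one of them and $[v]=\gamma^+$, then $S^+(v)=S^-(v)=\D^*$, and both limit sets of $\OO(v)$ contain $\NN$.
\end{proposition}

\begin{proof}
If $\kappa$ were constant on hyperbolic elements, then $\theta$ would vanish on every $a(h)$, contrary to Lemma~\ref{lem:nonarith}. So choose $g,h$ with $\kappa(g)<\kappa(h)$. They do not commute. By \eqref{eq:product},
\[
\kappa(g^nh^n)\longrightarrow\frac{\alpha(g)+\alpha(h)}{\ell(g)+\ell(h)}\in\big(\kappa(g),\kappa(h)\big),
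\]
and the fixed points of $g^nh^n$ converge to the directions of $g^+$ and $h^-$. Both open arcs between these directions meet $\Lambda$. Otherwise one arc would be a component of $\partial\Ht\setminus\Lambda$ with an endpoint fixed by $g$, and $g$ would fix its other endpoint too. Hence $g^nh^n$ is neither extremal nor peripheral for large $n$.

Now let $\gamma$ be any such element. If $\kappa(h)\neq\kappa(\gamma)$, then $a(h^n)\mu(h)^{-n}$ converges to the unit $\tr(\Pi_\gamma\Pi_h)$, so
\[
\theta\big(a(h^n)\big)=n\,\ell(h)\big(\kappa(h)-\kappa(\gamma)\big)+O(1).
\]
As $\gamma$ is not extremal, $\theta$ takes both signs on $S(v)$.

It follows that $S(v)$ is a group. Given $m\in S(v)$, choose $m'\in S(v)$ with $\theta(m')\ne0$ and $\theta(m)\theta(m')\le0$. Put $n_j=\lfloor j\,|\theta(m)/\theta(m')|\rfloor$. Then $\theta$ is bounded on the sequence $m^j(m')^{n_j}$, so a subsequence converges modulo $Z$. The quotients of its consecutive terms lie in $mS(v)$ and tend to $1$ modulo $Z$. Hence $m^{-1}\in S(v)$.

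Lemmas~\ref{lem:key} and~\ref{lem:nonarith} now give $S(v)=\D^*$. As $\gamma$ is not peripheral, $S^+(v)$ and $S^-(v)$ are nonempty, so they equal $\D^*$ by \eqref{eq:ideal}. Both limit sets therefore contain every future-pointing null vector tangent to a plane of $\Gamma\gamma^+$. By Lemma~\ref{lem:limit}, they contain $\NN$.
\end{proof}

The vectors of $\NN$ whose two limit sets contain $\NN$ form an invariant $G_\delta$. By Proposition~\ref{prop:dense} this set is nonempty, and hence dense. This proves the first statement of Theorem~\ref{thm:main}.

\section{Nonwandering geodesics and cusps}

\begin{lemma}\label{lem:full}
If the height is unbounded both above and below on $\hL$, then every null plane with direction in $\Lambda$ is a limit plane.
\end{lemma}

\begin{proof}
Take $\gamma$ as in Proposition~\ref{prop:dense}, and choose coordinates with $\gamma^+=0$ and $\gamma^-=\infty$. Choose limit planes whose heights tend to $+\infty$ and whose directions converge. After applying an element of $\Gamma$, they have the form $z_n=x_n+\e y_n$ with $x_n$ bounded and $y_n\to+\infty$. We have
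\[
\gamma^jz_n=e^{-j\ell(\gamma)}\big(x_n+\e(y_n-j\alpha(\gamma)x_n)\big).
\]
Choose $j=j_n$ so that $e^{-j\ell(\gamma)}y_n\in[1,e^{\ell(\gamma)}]$. A subsequence converges to a limit plane $\e y$ with $y>0$. In the same way we find one with $y<0$.

Apply Proposition~\ref{prop:dense} to $v=(0,1)$. For each real $m>0$ there are $g_n\in\Gamma$ whose second columns $(b_n,d_n)$ tend to $(0,m)$. Then
\[
g_n(\e y)=b_n/d_n+\e y/d_n^2\longrightarrow\e y/m^2 .
\]
So $\hL$ contains all planes parallel to $\gamma^+$. The lemma follows because $\hL$ is closed and invariant, and $\Lambda$ is minimal.
\end{proof}

\begin{proposition}\label{prop:necessary}
A nonwandering geodesic is not timelike. If it is spacelike, both its null planes are limit planes. If it is null, it lies in a midplane.
\end{proposition}

\begin{proof}
Lift its velocity to $\xx=(0,Y)\in\T\E$, choosing the origin suitably. There are $\xx_n,\xx'_n\to\xx$ and $\gamma_n\in\Gamma$ with $\gamma_n\xx'_n=\psi_{t_n}\xx_n$ and $|t_n|\to\infty$. The $\gamma_n$ leave every finite set, so $\Lin(\gamma_n)\to\infty$.

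Choose a curve $Y(\delta)$ with $Y(0)=Y$, along which $\langle Y(\delta),Y(\delta)\rangle$ has nonzero derivative. The map $(k,\delta)\mapsto k\,(0,Y(\delta))$ from $G\times\R$ to $\T\E$ is a submersion at $(1,0)$. Since $\xx_n$ and $\xx'_n$ have the same norm, we can write
\[
\xx_n=k_n\,(0,Y(\delta_n)),\qquad \xx'_n=k'_n\,(0,Y(\delta_n)),
\]
with $k_n,k'_n\to1$ and $\delta_n\to0$. An element of $G$ preserves the $\psi$-orbit of $(0,Y(\delta))$ if and only if its matrix commutes with $Y(\delta)$. Hence
\[
f_n:=k_n^{-1}\gamma_nk'_n
\]
commutes with $Y(\delta_n)$, and $\Lin(f_n)\to\infty$.

Below, $z$ denotes any limit plane whose direction $x$ differs from $0$ and $\infty$. Such directions are dense in $\Lambda$.

{\em Timelike case.} Take $Y(\delta)=(1+\delta)Y$. Then $\Lin(f_n)$ lies in the compact stabilizer of $Y$, a contradiction.

{\em Spacelike case.} Conjugate so that $Y$ is diagonal, and take $Y(\delta)=(1+\delta)Y$. The two null planes are $0$ and $\infty$, and $f_n$ is multiplication by a unit $\lambda_n=r_n+\e u_n$. Pass to a subsequence, and exchange $\xx_n$ with $\xx'_n$ if necessary, so that $r_n\to0$ and $u_n\to u\in[-\infty,+\infty]$.

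Then the direction of $\gamma_nz$ tends to $0$, and its height tends to $ux$. In the coordinate $-1/z$, the map $f_n^{-1}$ is again multiplication by $\lambda_n$. So the direction of $\gamma_n^{-1}z$ tends to $\infty$, and its height tends to $-u/x$. In particular the directions $0$ and $\infty$ lie in $\Lambda$.

If $u$ is infinite, the heights tend to infinity with opposite signs, and Lemma~\ref{lem:full} applies. If $u$ is finite, let $x\to0$ in the first limit and $x\to\infty$ in the second. In both cases the planes $0$ and $\infty$ belong to $\hL$.

{\em Null case.} After conjugating, and reversing the geodesic if necessary, we can take $Y(\delta)=\mat0\delta10$. The null plane is then $0$. We have $f_n=p_n+q_nY(\delta_n)$, with $p_n,q_n\in\D$ and $p_n^2-\delta_nq_n^2=1$. Since $\Lin(f_n)\to\infty$, this forces $|\re q_n|\to\infty$ and $\re(p_n/q_n)\to0$. So $f_n$ is a unit multiple of
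\begin{equation}\label{eq:normal}
\begin{pmatrix}\lambda_n&\delta_n\\1&\lambda_n\end{pmatrix},
\qquad\lambda_n=r_n+\e u_n,\quad r_n\to0 .
\end{equation}
Explicitly,
\[
f_n(x+\e y)=\frac{r_nx+\delta_n}{x+r_n}+\e\,\frac{u_n(x^2-\delta_n)+y(r_n^2-\delta_n)}{(x+r_n)^2},
\]
and $f_n^{-1}$ is obtained by changing the sign of $\lambda_n$. Pass to a subsequence with $u_n\to u\in[-\infty,+\infty]$. The directions of $\gamma_n^{\pm1}z$ tend to $0$, and their heights tend to $\pm u$. If $u$ is finite, the plane $0$ lies halfway between the limit planes $\pm\e u$. Otherwise it is a limit plane by Lemma~\ref{lem:full}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It remains to prove the converses to Proposition~\ref{prop:necessary}, and transitivity.

Consider a null geodesic in a midplane, normalized as above. If the plane is a limit plane, the geodesic or its reverse lies in a limit set by Proposition~\ref{prop:dense}, and so is nonwandering. Otherwise $\pm\e u\in\hL$ for some $u\ne0$. Lemma~\ref{lem:limit} gives $\gamma_n\to[\e u,-\e u]$. This means that suitable unit multiples of $\gamma_n$ satisfy
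\[
\begin{pmatrix}a_n&b_n\\1&d_n\end{pmatrix}\longrightarrow
\begin{pmatrix}\e u&0\\1&\e u\end{pmatrix}.
\]
Their determinants $\Delta_n=\Delta'_n+\e\Delta''_n$ tend to $0$. Put $\lambda_n=\Delta''_n/(2u)+\e u$. Then $\delta_n:=\lambda_n^2-\Delta_n$ is real and tends to $0$. The element
\[
U(\lambda_n-a_n)\,\gamma_n\,U(\lambda_n-d_n)
\]
is a unit multiple of \eqref{eq:normal}, so it commutes with $Y(\delta_n)$. The outer factors tend to $1$. Hence $\gamma_n\xx'_n=\psi_{t_n}\xx_n$ for some $t_n\in\R$ and $\xx_n,\xx'_n\to(0,Y(0))$. Properness of the action forces $|t_n|\to\infty$, so the geodesic is nonwandering.

Let $\Omega\subset\T_{+1}M$ be the closed set of vectors whose two null planes are limit planes. It contains the periodic orbits, and they are dense in it by Lemma~\ref{lem:limit}. With Proposition~\ref{prop:necessary}, this shows that $\Omega$ is the nonwandering set.

Let $W,W'\subset\Omega$ be nonempty open sets. They meet the periodic orbits of some hyperbolic elements $g$ and $h$ respectively. Conjugating $h$, we may assume that $h^+$ is transverse to $g^-$. Then
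\[
g^n(g^-,h^+)\to(g^-,g^+),\qquad h^{-n}(g^-,h^+)\to(h^-,h^+).
\]
So the orbit in $\Omega$ defined by $(g^-,h^+)$ meets both $W$ and $W'$. A nearby periodic orbit does too. Thus $\psi_tW$ meets $W'$ for arbitrarily large $t$ of either sign. By Baire's theorem, a generic orbit in $\Omega$ is dense in both directions of time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cusp}]
After conjugation, $\Gamma$ contains an element $\gamma=(1+\e u)U(1)$. The image of $\Lin(\gamma)-I$ is $X^\perp$. Since $\gamma$ has no fixed point in $\E$, we have $u\notin X^\perp$, that is, $u_{21}\ne0$. By \eqref{eq:transl},
\[
\gamma(x+\e y)=x+1+\e\big(y+q(x)\big),
\]
where $q$ is a quadratic polynomial with leading coefficient $-u_{21}$. Fix a limit plane $z=x+\e y$. Summing gives
\[
\gamma^nz=x+n+\e\big(-u_{21}n^3/3+O(n^2)\big)\qquad(n\to\pm\infty).
\]
The height of this plane is $-u_{21}n/3+O(1)$, which is unbounded above and below. Lemma~\ref{lem:full} gives the first statement.

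By Theorem~\ref{thm:main}, the nonwandering set in $\T_{+1}M$ is then locally homeomorphic to $\Lambda\times\Lambda\times\R^3$. The nonwandering set in $\US$ consists of the geodesics with both endpoints in $\Lambda$ (see \cite{Eberlein}), and is locally homeomorphic to $\Lambda\times\Lambda\times\R$. Their topological dimensions differ by $2$.

If $\Sigma$ has finite area, then $\Lambda=\partial\Ht$ and $\hL=\PP$. The last statement now follows from Theorem~\ref{thm:main}.
\end{proof}

\section{Compact convex cores}

In this section and the appendix, $\Sigma$ has compact convex core. We use the following result of Goldman--Labourie~\cite[\S3]{GL}, which rests on \cite{GLM}. There is a continuous $\Gamma$-equivariant map assigning, to each pair of distinct points $\xi,\eta\in\Lambda$, a spacelike line whose null planes have directions $\xi$ and $\eta$. Fix a point $o\in\Ht$.

\begin{lemma}\label{lem:graph}
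The direction map $\hL\to\Lambda$ is a homeomorphism. If $\gamma_n\in\Gamma$, and $\gamma_no$ and $\gamma_n^{-1}o$ converge to the directions of limit planes $P$ and $Q$, then $\gamma_n\to[P,Q]$.
\end{lemma}

\begin{proof}
The image of the map just quoted is closed among transverse pairs, being the graph of a continuous section. By equivariance, the fixed points of a hyperbolic element are sent to its axis. Such pairs of fixed points are dense in $\Lambda\times\Lambda$. So the image is the closure of the set of axes, which by Lemma~\ref{lem:limit} is the set of transverse pairs of limit planes. The first claim follows.

By the convergence property of Fuchsian groups, $\gamma_nz\to P$ for $z\in\hL\setminus\{Q\}$, and $\gamma_n^{-1}z\to Q$ for $z\in\hL\setminus\{P\}$. Choose a coordinate on the source with $Q=\infty$ and $0\in\hL$. Choose one on the target with $P=0$ and $\infty\in\hL$. Since $\gamma_n(0)\to0$, the matrix of $\gamma_n$ is a unit multiple of $\mat{a_n}{b_n}{c_n}1$ with $b_n\to0$. Since $\gamma_n^{-1}(\infty)\to\infty$, we have $c_n\to0$. Since $\gamma_nz\to0$ for a third limit plane $z$, we have $a_n\to0$.
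\end{proof}

We now identify $\hL$ with $\Lambda$. In particular, distinct limit planes are transverse.

\begin{proposition}\label{prop:aperiodic}
If the limit plane $P$ is not of the form $\gamma^+$, then every null geodesic in $P$ is recurrent.
\end{proposition}

\begin{proof}
Let $r$ be a geodesic of $\Ht$ from another point of $\Lambda$ to $P$. Its orbit in $\US$ is precompact. We claim that its forward limit set contains a nonperiodic orbit.

We may suppose that this limit set contains a closed geodesic $C$. Then there are lifts $C_n$ of $C$ and times $t_n\to\infty$ such that $d(r(t),C_n)<1$ for $|t-t_n|\le n$. Since $P$ is not an endpoint of $C_n$, there is a first time $t'_n>t_n$ at which this distance equals $1$. Translate by elements of $\Gamma$ so that $C_n$ becomes a fixed lift $C_0$ and $r(t'_n)$ stays bounded. A subsequence of the translates of $r(t'_n+\cdot)$ converges. The limit is backward asymptotic to $C_0$ and has a point at distance $1$ from $C_0$. It shares exactly one endpoint with $C_0$, so it does not cover a closed geodesic. This proves the claim.

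So there are $\beta_n\in\Gamma$ and $T_n\to\infty$ such that $\beta_n^{-1}r(T_n+\cdot)$ converges to a geodesic, from $A$ to $B$ say, which does not cover a closed geodesic. Then
\[
\beta_n^{-1}P\to B,\qquad\beta_no\to P,\qquad\beta_n^{-1}o\to A .
\]
By Lemma~\ref{lem:graph}, the hypotheses of Lemma~\ref{lem:key} hold for every $v$ with $[v]=P$.

The geodesic $(A,B)$ also has precompact orbit. Choose $f_j\in\Gamma$ such that $f_jo\to B$ and $f_j^{-1}(A,B)$ converges to a transverse pair. Let $\Pi$ be the projection onto $B$ along $A$. The projections $\Pi_j=f_j^{-1}\Pi f_j$ converge to a projection of rank one. In coordinates with $(A,B)=(0,\infty)$, write
\[
h_j:=f_{j+1}f_j^{-1}=\mat{a_j}{b_j}{c_j}{d_j}.
\]
Then
\[
a(h_j)\,a(h_j^{-1})=a_jd_j=\tr(\Pi h_j\Pi h_j^{-1})=\tr(\Pi_{j+1}\Pi_j)\longrightarrow1 .
\]

Infinitely many $h_j$ move $A$. Otherwise all but finitely many $f_j$ would lie in one right coset of the stabilizer of $A$. That stabilizer would then be infinite cyclic with $B$ as a limit point, and $(A,B)$ would cover a closed geodesic.

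For such large $j$, the entries $a_j,b_j,d_j$ are units and $\re(a_jd_j)>0$. So $h_j^{-1}(0)=-b_j/a_j$ and $h_j(0)=b_j/d_j$ have real parts of opposite signs. One of $h_j$ and $h_j^{-1}$ is therefore positive, and the other negative. By Lemma~\ref{lem:key} and \eqref{eq:ideal},
\[
a_jd_j\in S^+(v)\,S^-(v)\subset S^+(v)\cap S^-(v).
\]
These sets are closed, so both contain $1$.
\end{proof}

The last ingredient is proved in the appendix.

\begin{lemma}\label{lem:finite}
The extremal elements of $\Gamma$ represent only finitely many primitive closed geodesics of $\Sigma$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:cc}]
By Lemma~\ref{lem:graph}, midplanes are limit planes, so the first statement follows from Theorem~\ref{thm:main}. The second combines Propositions~\ref{prop:dense} and~\ref{prop:aperiodic}. Peripheral elements correspond to the finitely many boundary components of the convex core. With Lemma~\ref{lem:finite}, this gives the third.
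\end{proof}

\begin{remark}\label{rem:orient}
If $M$ is not time-orientable, define all terms using the subgroup $\Gamma^0=\Gamma\cap G$ of index two. The three theorems then hold with ``future-pointing'' deleted.

Indeed, recurrence passes in both directions between $M$ and its double cover $\E/\Gamma^0$. To see this, let $\iota$ be the deck involution. If $\iota\xx$ lies in a limit set of $\xx$, then so does $\iota^2\xx=\xx$. The statements about density and the sufficient conditions for being nonwandering descend from the cover. Finally, $\Gamma\subset\mathsf{PGL}(2,\D)$ preserves $\hL$, and the proof of Proposition~\ref{prop:necessary} is unchanged when $\det f_n=-1$.
\end{remark}

\section{Appendix: Extremal geodesics and forests}

For the maximum of $\kappa$, Lemma~\ref{lem:finite} is closely related to the maximally stretched lamination of Danciger--Gu\'eritaud--Kassel~\cite{DGK}. The argument below treats the maximum and the minimum together. It uses the extension graphs of symbolic dynamics, for which see \cite{DP}.

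Since $\Gamma$ is free, $\Sigma$ is not closed, and so $\Lambda\neq\partial\Ht$. Choose a coordinate with $\infty\notin\Lambda$. Then $\hL$ is a compact subset of $\D$.

\begin{lemma}\label{lem:steep}
If $z_n\ne z'_n$ are limit planes and $z_n-z'_n\to0$, then $\slope(z_n-z'_n)\to-\infty$.
\end{lemma}

\begin{proof}
We may pass to subsequences freely. Let $z_n,z'_n\to z$, and fix a limit plane $z''\ne z$. A convex cocompact group acts cocompactly on triples of distinct limit points. So there are $\gamma_n\in\Gamma$ such that $\gamma_n^{-1}(z_n,z'_n,z'')$ converges to a triple $(Q,Q',Q'')$ of distinct planes. The $\gamma_n$ leave every finite set. By Lemma~\ref{lem:graph}, we may assume that $\sigma_n^{-1}\gamma_n\to R$, where the image and kernel of $R$ are limit planes.

One of $Q,Q'$ differs from the kernel, so the image is $z$. As $z''\ne z$, the kernel must be $Q''$. Choose representatives $q_n,q'_n$ of $\gamma_n^{-1}z_n,\gamma_n^{-1}z'_n$ which converge to representatives of $Q,Q'$. Then
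\[
\gamma_nq_n=\sigma_nm_n(z_n,1),\qquad\gamma_nq'_n=\sigma_nm'_n(z'_n,1),
\]
where $m_n$ and $m'_n$ converge to units. Taking determinants shows that $\sigma_n^2(z_n-z'_n)$ converges to a unit. Now apply Lemma~\ref{lem:slope}.
\end{proof}

Fix an extreme value $\kappa$. Let $\mathcal E$ be the set of pairs $(g^-,g^+)$ with $\kappa(g)=\kappa$.

\begin{lemma}\label{lem:monotone}
Let $K$ be a compact set of transverse pairs. For distinct and sufficiently close pairs $(g^-,g^+)$, $(h^-,h^+)$ in $\mathcal E\cap K$, the number
\[
\re\big((g^--h^-)(g^+-h^+)\big)
\]
is positive if $\kappa$ is the minimum, and negative if $\kappa$ is the maximum.
\end{lemma}

\begin{proof}
The elements $g$ and $h$ do not commute. A direct computation gives
\[
\tr(\Pi_g\Pi_h)=1+w,\qquad
w=-\frac{(g^--h^-)(g^+-h^+)}{(g^+-g^-)(h^+-h^-)} .
\]
With $\theta$ as in \eqref{eq:theta}, formula \eqref{eq:product} gives
\[
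\theta(1+w)=\lim_{n\to\infty}\big(\alpha(g^nh^n)-\kappa\,\ell(g^nh^n)\big).
\]
This is $\ge0$ for the minimum and $\le0$ for the maximum. On the other hand, with $\rho=\re w\ne0$,
\[
\theta(1+w)=2\rho\left(\frac{\slope(w)}{1+\rho}-\kappa\,\frac{\log(1+\rho)}{\rho}\right).
\]
When the pairs are close, $\rho$ is small, and Lemma~\ref{lem:steep} makes the bracket negative. This determines the sign of $\rho$. The denominator of $w$ has positive real part, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:finite}]
Cut $\Sigma$ into a disc along finitely many disjoint complete geodesics which run from funnel to funnel, orthogonally to the boundary of the convex core. Their lifts, the {\em walls}, divide $\Ht$ into translates of a fundamental domain $F$. Recording the walls crossed codes each geodesic with endpoints in $\Lambda$ by a bi-infinite reduced word in free generators of $\Gamma$. Those geodesics which meet the closure of $F$ form a compact set $K$.

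Let $\omega$ be a reduced word of length $n$. Realize it as a sequence of consecutive walls with $F$ in the middle. The letters $a$ which can precede $\omega$ determine disjoint arcs $I_a\subset\partial\Ht$. The letters $b$ which can follow $\omega$ determine disjoint arcs $J_b$. A geodesic reading $a\omega b$ at this position runs from $I_a$ to $J_b$. There is $n_0$ such that, for $n\ge n_0$, these arcs are intervals of $\R$, and all geodesics of $K$ reading $\omega$ at this position are close enough for Lemma~\ref{lem:monotone}.

For $n\ge n_0$, form the bipartite graph which joins $a$ to $b$ when $a\omega b$ occurs in the code of a geodesic of $\mathcal E$. We claim that it is a forest. Given a cycle, choose $a$ on it with $I_a$ leftmost. Let $b,b'$ be its neighbors on the cycle, with $J_b$ to the left of $J_{b'}$. Let $a'$ and $a''$ be the other neighbors of $b$ and $b'$ on the cycle. The edges $ab'$ and $a'b$ give a negative product in Lemma~\ref{lem:monotone}, while the edges $ab$ and $a''b'$ give a positive one. This contradiction proves the claim.

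Let $C_1,\dots,C_N$ be distinct oriented primitive closed geodesics with ratio $\kappa$. Let $\nu_i(\omega)$ count the occurrences of $\omega$ per period in the code of $C_i$. Every real linear combination $\nu=\sum t_i\nu_i$ satisfies
\[
\nu(a\omega)=\sum_b\nu(a\omega b),\qquad\nu(\omega b)=\sum_a\nu(a\omega b).
\]
Suppose that $\nu$ vanishes on words of length $n+1$, where $n\ge n_0$. For $\omega$ of length $n$, the numbers $\nu(a\omega b)$ are weights on the edges of a finite forest, with sum zero at each vertex. Removing leaves one at a time shows that they all vanish. By induction, $\nu$ vanishes on all longer words. A sufficiently long subword of the code of $C_i$ occurs in no other $C_j$, so every $t_i$ is zero.

Hence the $\nu_i$ are linearly independent as functions on words of length $n_0+1$, and $N$ is at most the number of such words.
\end{proof}

\end{document}
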